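# Smoothing on infinite-dimensional manifolds by straight-line homotopies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kihara proved that smooth and continuous maps, sections and principal bundles have the same homotopy theory over a hereditarily smoothly paracompact, semiclassical convenient manifold. His proof goes through a model structure on diffeological spaces. We give a short direct proof of all three theorems, using partitions of unity and linear interpolation in charts. The word "hereditarily" turns out to be unnecessary.

## 1. Introduction

### The theorem

Manifolds and Lie groups are those of convenient calculus [KM, §27]. A manifold carries the final topology for its smooth curves. On a model space this can be strictly finer than the locally convex topology, whose open sets we call *lc-open*.

A manifold is *smoothly paracompact* if every open cover has a subordinate, locally finite, smooth partition of unity. It is *semiclassical* if it has an atlas $(U_\alpha,u_\alpha)$ in which all the sets $u_\alpha(U_\alpha\cap U_\gamma)$ are lc-open.

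Put $I=[0,1]$, and let $\Delta^n$ be the $n$-simplex with Kihara's diffeology. We use only the following properties, which are part of setting up the statement [K1, Definition 1.2, Propositions 3.2 and 5.1]:

**(Δ)** $\Delta^n$ has its usual topology, affine maps $\Delta^m\to\Delta^n$ are smooth, and $\Delta^1=I$.

In particular, affine maps $\Delta^n\to\mathbb R^m$ are smooth. Simplices with the subset diffeology also satisfy (Δ) and may be used instead.

For a smooth fibre bundle $E\to M$, let $\Gamma^\infty(E)\subset\Gamma^0(E)$ be the simplicial sets whose $n$-simplices are the smooth, respectively continuous, maps $\Delta^n\times M\to E$ over $M$. By the exponential law, these are the complexes $S^{\mathcal D}\Gamma(M,E)\subset S\Gamma(\widetilde M,\widetilde E)$ of [K2]. For $E=M\times N$ they are $S^{\mathcal D}C^\infty(M,N)\subset S\mathcal C^0(\widetilde M,\widetilde N)$.

Smooth and continuous principal $G$-bundles over $M$ are given by smooth and continuous cocycles. Each kind forms a simplicial groupoid. An $n$-simplex from $P$ to $Q$ is a smooth, respectively continuous, equivariant map $\Delta^n\times P\to Q$ over $M$.

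**Theorem.** *Let $M$ be a smoothly paracompact, semiclassical manifold.*

**(A)** *For every manifold $N$, the inclusion $S^{\mathcal D}C^\infty(M,N)\hookrightarrow S\mathcal C^0(\widetilde M,\widetilde N)$ is a weak equivalence.*

**(B)** *For every smooth fibre bundle of manifolds $E\to M$, the inclusion $\Gamma^\infty(E)\hookrightarrow\Gamma^0(E)$ is a weak equivalence.*

**(C)** *For every Lie group $G$, the forgetful functor from smooth to continuous principal $G$-bundles over $M$ is a Dwyer–Kan equivalence.*

### Previous results

For finite-dimensional $M$, smoothing theorems are due to Steenrod [S, §6.7]. Kriegl–Michor [KM2], Wockel [W] and Müller–Wockel [MW] allowed infinite-dimensional targets, fibres and groups; see also [GN, §14.7].

Kihara [K2, Theorems 1.1–1.3] proved (A)–(C) for semiclassical $M$ all of whose open subsets are smoothly paracompact. His proof starts from the model structure of [K1]. It then develops Quillen equivalences, comparisons of function complexes, classifying spaces, two kinds of smooth polyhedra, and smooth versions of theorems of Segal and tom Dieck. I know of no other proof in that generality.

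Clough [C, Theorem B], extending Berwick-Evans–Boavida de Brito–Pavlov [BBP], uses $\infty$-topos theory to prove a related Oka principle. It allows arbitrary differentiable sheaves as targets, for paracompact Hausdorff sources modelled on Hilbert, nuclear Fréchet or nuclear Silva spaces.

### What is new

The contribution is an elementary proof of (A)–(C), which also removes the hereditary hypothesis. We do not reprove the results of [K2] on general diffeological spaces, and we do not need them.

The classical smoothing argument needs small convex neighbourhoods in the target, and these need not exist here. Two observations replace them.

1. Convex sets in the *source* suffice to deform $\mathrm{id}_M$ to a map that locally factors through finite dimensions (Proposition 2).
2. On a finite-dimensional domain, smoothing needs only convex combinations of *bounded length*. These behave continuously in every convenient vector space (Lemma 3).

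Our homotopies are given by smooth formulas, so they keep smooth simplices smooth. No relative approximation theorem, collar or horn filling for smooth simplices is needed.

Apart from the basic set-up, we quote two standard facts: (P1) below and simplicial approximation. Several techniques are classical. Approximation by convex combinations is used in [D, P], interpolation chart by chart in [S, W], lattice partitions of unity in [G], and inductive smoothing of cocycles in [MW].

## 2. Preliminaries

A *space* is a diffeological space, with the final topology for its plots. For manifolds this is the topology above. Open subsets of spaces, and convex subsets of $\mathbb R^m$, get the subspace topology [CSW, §3]. Smooth maps are continuous. A *bundle* over a space is a locally trivial smooth bundle whose fibre is a manifold.

The topology of $X\times Y$ may be finer than the product topology, but the following hold.

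**(P1)** If $Y$ is locally compact Hausdorff, then $X\times Y$ has the product topology [CSW, Lemma 4.1].

**(P2)** If $u:Z\to X$ and $v:Z\to Y$ are continuous, then so is $(u,v):Z\to X\times Y$.

To deduce (P2), first let $v$ be smooth. Testing on plots, we may take $Z$ open in $\mathbb R^k$. Then $(u,v)=(1\times v)\circ(u,1)$ is continuous by (P1). This case shows that $(1,v)$ and $u\times1$ are continuous for all continuous $u,v$, and their composite is $(u,v)$. Thus our products agree with the products of arc-generated spaces used in [K2].

Fix a smooth nondecreasing function $\beta:\mathbb R\to I$ that is $0$ on $(-\infty,\frac13]$ and $1$ on $[\frac23,\infty)$.

**Lemma 1.** *Let $X$ be a smoothly paracompact space.*

(a) *Every open cover $(U_\alpha)$ has* cutoffs: *smooth functions $\chi_\alpha:X\to I$, with locally finite supports contained in the $U_\alpha$, such that near each point some $\chi_\alpha$ is identically $1$.*

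(b) *If $B$ is $I$ or an open subset of $\mathbb R^m$, then $B\times X$ is smoothly paracompact.*

(c) *If $f:X\to\mathbb R$ is smooth, then $\{f\ne0\}$ is smoothly paracompact.*

*Proof.* (a) Take a subordinate partition of unity $(\psi_\alpha)$ and put $\chi_\alpha=\beta(\psi_\alpha/\sum_\gamma\psi_\gamma^2)$. This works because $\max_\gamma\psi_\gamma\ge\sum_\gamma\psi_\gamma^2$.

(b) Let an open cover be given, and let $\theta$ run through a partition of unity on $B$ with compact supports. Fix $\theta$. By (P1), each $x\in X$ has an open neighbourhood $V_x$ and a finite decomposition $\theta=\sum_i\theta_{x,i}$ into nonnegative smooth functions, with each $\operatorname{supp}\theta_{x,i}\times V_x$ inside a member of the cover. Take $(\psi_x)$ subordinate to $(V_x)$. The products $\theta_{x,i}\psi_x$, for all $\theta$, form a locally finite partition of unity. Group them by members of the cover.

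(c) Given an open cover $(W_j)$ of $\{f\neq0\}$, cover $\mathbb R\times X$ by the sets $\mathbb R\times W_j$ and $\{(t,x):tf(x)\ne1\}$. Pull back a subordinate partition of unity along $x\mapsto(1/f(x),x)$. ∎

**Definition.** A map of spaces $f:X\to Y$ is

- *finitary* if each point has an open neighbourhood $V$ on which $f$ is a composite of smooth maps $V\to D\to Y$, with $D$ open in some $\mathbb R^k$;
- *mollifiable* if each point has an open neighbourhood $V$ with a continuous map $V\times I\to Y$ that equals $f$ on $V\times\{0\}$ and is smooth on $V\times(0,1]$. We call such a map a *mollification*.

So finitary $\Rightarrow$ smooth $\Rightarrow$ mollifiable $\Rightarrow$ continuous. Both notions are local on $X$. They are preserved by composition with smooth maps on either side and, using (P2), by forming pairs $(f,g)$.

They are also preserved when $Y$ is replaced by an open subset containing the image. For finitary maps, shrink $D$ and $V$. For mollifiable maps, use (P1) to shrink $V\times I$ to some $V'\times[0,\delta]$, and rescale.

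## 3. Deforming the source

This is the only place where semiclassicality is used.

**Proposition 2.** *If $M$ is smoothly paracompact and semiclassical, there is a smooth map $h:M\times I\to M$ with $h_0=\mathrm{id}$ and $h_1$ finitary.*

*Proof.* Take a semiclassical atlas $(U_\alpha)$, and cutoffs $\chi_\alpha$ with supports $A_\alpha\subset U_\alpha$. Put
$$O(x)=\bigcap\{U_\alpha: x\in A_\alpha\}.$$
The $A_\alpha$ are closed and locally finite, so $O(x')\supset O(x)$ for $x'$ near $x$. Call a smooth map $h:M\times I\to M$ *admissible* if $h_0=\mathrm{id}$ and $h(x,t)\in O(x)$ for all $x,t$. We start with $h(x,t)=x$ and improve it one chart at a time.

Let $h$ be admissible, fix $\alpha$, and identify $U_\alpha$ with its image in the model space $\mathbb V$. For $x\in A_\alpha$, the set $O(x)$ is a finite intersection of sets $U_\alpha\cap U_\gamma$, so it is lc-open in $\mathbb V$. It therefore contains a convex open neighbourhood of $h(x,t)$. Hence each point of $A_\alpha\times I$ has an open neighbourhood in $M\times I$ on which
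$$h(x,t)\in C\subset O(x)\tag{1}$$
holds for one fixed convex set $C\subset U_\alpha$.

Cover $M\times I$ by these neighbourhoods and the complement of $A_\alpha\times I$. The supports of a subordinate partition of unity give a locally finite family of closed sets $Z_i$ covering $A_\alpha\times I$, such that (1) holds on $Z_i$ with a convex set $C_i$. For $w\in M\times I$ put
$$C(w)=\bigcap\{C_i:w\in Z_i\},$$
where the intersection of the empty family is $\mathbb V$. This set is convex and nonempty, and $C(w')\supset C(w)$ for all $w'$ in an open neighbourhood of $w$.

Choose points $c_w\in C(w)$ and a partition of unity $(\psi_w)$ subordinate to these neighbourhoods. Then $\sigma=\sum_w\psi_wc_w:M\times I\to\mathbb V$ is finitary, and $\sigma(w)\in C(w)$ for all $w$. So for $x\in A_\alpha$, the segment from $h(x,t)$ to $\sigma(x,t)$ lies in $O(x)$. Define
$$h'(x,t)=h(x,t)+t\chi_\alpha(x)\bigl(\sigma(x,t)-h(x,t)\bigr)$$
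on the open set $h^{-1}(U_\alpha)\supset A_\alpha\times I$, and $h'=h$ off $A_\alpha\times I$.

The map $h'$ is admissible. Moreover, $h'_1$ is finitary on every open set on which $h_1$ is finitary, and on the interior of $\{\chi_\alpha=1\}$.

Well-order the indices and perform this step for each $\alpha$ in turn. Near any point of $M$ only finitely many steps change anything. So the process passes through limit ordinals and ends with an admissible $h$ whose $h_1$ is finitary everywhere. ∎

## 4. Smoothing in the target

**Lemma 3.** *If $f:X\to Y$ is finitary and $g:Y\to N$ is a continuous map to a manifold, then $g\circ f$ is mollifiable.*

*Proof.* By the closure properties in §2, it suffices to mollify a continuous map $g:\mathbb R^k\to\mathbb V$ into a convenient vector space. The function $\theta(t)=\beta(t+1)-\beta(t)$ is nonnegative and supported in $(-1,1)$, and its integer translates sum to $1$. Put $\hat g(z,0)=g(z)$ and, for $0<\varepsilon\le1$,
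$$\hat g(z,\varepsilon)=\sum_{n\ge1}\ \sum_{j\in\mathbb Z^k}\theta(\varepsilon^{-1}-n)\,\theta(nz_1-j_1)\cdots\theta(nz_k-j_k)\;g(j/n).$$
For $\varepsilon>0$ the sum is locally finite, hence smooth. It is a convex combination of at most $q=2^{k+1}$ values $g(j/n)$, each with $|j/n-z|<1/n<2\varepsilon$ in the maximum norm.

It remains to check continuity at a point $(z_0,0)$. Let $W$ be an open neighbourhood of $g(z_0)$. By (P2), the map
$$(\mathbb R^k)^q\times\mathbb R^q\to\mathbb V,\qquad (y,a)\mapsto\sum_{i=1}^q a_i\,g(y_i)$$
is continuous. It equals $g(z_0)$ on the compact set where all $y_i=z_0$, all $a_i\ge0$ and $\sum a_i=1$. So there is $\delta>0$ such that every convex combination of $q$ values $g(y_i)$ with $|y_i-z_0|<\delta$ lies in $W$. Thus $\hat g(z,\varepsilon)\in W$ whenever $|z-z_0|+2\varepsilon<\delta$. ∎

**Proposition 4.** *Let $s$ be a mollifiable section of a bundle $p:E\to X$ over a smoothly paracompact space. There are an open set $\Omega\supset s(X)$ and a smooth fibre-preserving map $\Phi:\Omega\times I\to E$ such that $\Phi_0$ is the inclusion and $\Phi_1\circ s$ is smooth.*

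*Proof.* Cover $X$ by open sets $V_\alpha$ over which $E$ is trivial and the fibre component of $s$ has a mollification with values in one chart $U_\alpha$ of the fibre. This gives open sets $O_\alpha\cong V_\alpha\times U_\alpha$ of $E$, and mollifications $S_\alpha:V_\alpha\times I\to O_\alpha$ of $s|V_\alpha$ through sections. Choose cutoffs $\chi_\alpha$ for $(V_\alpha)$ and order the indices totally.

For $e\in E_x$ and $t,\varepsilon\in I$, use the linear structure of the chart to put
$$m_\alpha(e,t,\varepsilon)=e+t\chi_\alpha(x)\bigl(S_\alpha(x,\varepsilon)-e\bigr),$$
provided that $e$ and the right-hand side lie in $O_\alpha$. Also put $m_\alpha(e,t,\varepsilon)=e$ whenever $x\notin\operatorname{supp}\chi_\alpha$. The two definitions agree where both apply. By (P2), $m_\alpha$ has the following properties.

1. Its domain is open in $E\times I\times I$. It is continuous and fibre-preserving, and smooth where $\varepsilon>0$.
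2. For all $x$ and $t$, the value $m_\alpha(s(x),t,0)$ is defined and equals $s(x)$.

Let $m(\cdot,t,\varepsilon)$ be the composite of all the partial maps $m_\alpha(\cdot,t,\varepsilon)$, applied in increasing order. Locally over $X$, all but finitely many are the identity. So $m$ also has properties 1 and 2.

By (P1) and compactness of $I$, we can cover $X$ by open sets $W_i$, with numbers $\delta_i\in(0,1]$, such that $m(s(x),t,\varepsilon)$ is defined on $W_i\times I\times[0,\delta_i]$. Take $(\psi_i)$ subordinate to $(W_i)$ and put $\delta=\sum\psi_i\delta_i$. At each $x$ we have $0<\delta(x)\le\delta_i$ for some $i$ with $x\in W_i$. Hence
$$\Phi(e,t)=m\bigl(e,t,\delta(p(e))\bigr)$$
is defined and smooth on an open neighbourhood of $s(X)\times I$. By compactness of $I$, this neighbourhood contains $\Omega\times I$ for some open $\Omega\supset s(X)$. Clearly $\Phi_0$ is the inclusion.

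Near any point of $X$, some $\chi_\alpha$ is identically $1$. In computing $\Phi_1(s(x))$ there, step $\alpha$ returns $S_\alpha(x,\delta(x))$, which is smooth in $x$. The later steps are smooth maps. So $\Phi_1\circ s$ is smooth. ∎

## 5. Proof of (A) and (B)

For nontrivial bundles we need the usual homotopy invariance [H, Chapter 4; CW, §4]. We include its proof. It is not needed for (A).

**Lemma 5.** *Let $X$ be smoothly paracompact and $Q\to X\times I$ a bundle. There is a smooth bundle isomorphism $T:Q\to (Q|_{X\times\{0\}})\times I$ that is the identity at $t=0$. The same holds, continuously and equivariantly, for continuous principal bundles.*

*Proof.* By (P1), each point of $X$ has an open neighbourhood $V$ such that $Q$ is trivial over $V\times J$ for finitely many relatively open intervals $J$ covering $I$. We merge these from left to right.

Let $\phi_{x,t},\phi'_{x,t}:F\to Q_{x,t}$ be trivializations over $V\times[0,b)$ and $V\times J$, where $b\in J$. Shrink $J$ on the left so that $J\cap[0,b)=(a,b)$. Choose a smooth map $\lambda:J\to(a,b)$ that is the identity on some interval $(a,a')$. The trivialization
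$$\phi'_{x,t}\circ(\phi'_{x,\lambda(t)})^{-1}\circ\phi_{x,\lambda(t)}$$
over $V\times J$ glues to the restriction of $\phi$ to $V\times[0,a')$. After finitely many such steps, $Q$ is trivial over $V\times I$.

Take a totally ordered partition of unity $(\psi_i)$ subordinate to such sets $V_i$, and put $\tau_i=\sum_{j<i}\psi_j$. The trivialization over $V_i\times I$ gives isomorphisms
$$Q_{x,\,t\tau_i(x)}\to Q_{x,\,t(\tau_i(x)+\psi_i(x))},$$
which extend by the identity off $\operatorname{supp}\psi_i$. Their composite in increasing order is locally finite and maps $Q_{x,0}$ to $Q_{x,t}$. Let $T$ be its inverse. By (P2), the same formulas work in the continuous principal case. ∎

Statement (A) is the case $E=M\times N$ of (B). To prove (B), write $\Gamma^0=\Gamma^0(E)$ and $\Gamma^\infty=\Gamma^\infty(E)$.

We use simplicial approximation in the form given by Kan's $\mathrm{Ex}^\infty$ theorem [Kan; GJ, §III.4]. For any simplicial pair $(Y,Y')$, every map $(D^n,S^{n-1})\to(|Y|,|Y'|)$ is homotopic, as a map of pairs, to the realization of a simplicial map $(\mathrm{sd}^k\Delta[n],\mathrm{sd}^k\partial\Delta[n])\to(Y,Y')$ for some $k$.

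It therefore suffices to prove the following.

> Let $K$ be a finite ordered simplicial complex and $L$ a possibly empty subcomplex. Every simplicial map $(K,L)\to(\Gamma^0,\Gamma^\infty)$ can be deformed, by simplicial homotopies of pairs, to a map into $\Gamma^\infty$.

Embed $|K|$ linearly in some $\mathbb R^m$, and choose an open neighbourhood $B$ with a continuous retraction onto $|K|$. The given map, extended by this retraction, is a continuous map $s:B\times M\to E$ over $M$. For each simplex $\kappa:\Delta^n\to|L|$ of $L$, the map $(u,x)\mapsto s(\kappa(u),x)$ is smooth. We also regard $s$ as a section of $B\times E\to B\times M$.

**First homotopy.** Take $h$ from Proposition 2. Lemma 5, applied to $h^*E$, gives maps $T_{x,t}:E_{h(x,t)}\to E_x$. For a product bundle, take the identity of the fibre. Put
$$s_t(b,x)=T_{x,t}\,s\bigl(b,h(x,t)\bigr).$$
This is a continuous homotopy of sections with $s_0=s$.

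Locally, $s_1(b,x)$ is a smooth function of $(b,x)$ and $g(b,h_1(x))$, where $g$ is the fibre component of $s$ in a trivialization. The map $(b,x)\mapsto(b,h_1(x))$ is finitary. So $s_1$ is mollifiable by Lemma 3.

**Second homotopy.** The space $B\times M$ is smoothly paracompact by Lemma 1. Apply Proposition 4 to $s_1$. Then $\Phi_t\circ s_1$ is a continuous homotopy from $s_1$ to a section that is smooth on $B\times M$.

Let $H_t$ be either homotopy. An $n$-simplex of $K\times\Delta[1]$ determines an affine, hence smooth, map $(\kappa,\tau):\Delta^n\to B\times I$. Sending it to
$$(u,x)\mapsto H_{\tau(u)}(\kappa(u),x)\tag{2}$$
defines a simplicial homotopy $K\times\Delta[1]\to\Gamma^0$.

If $\kappa$ is a simplex of $L$, then (2) is smooth, because it is built from the smooth maps $s\circ(\kappa\times1)$, $\kappa$, $\tau$, $h$, $T$ and $\Phi$. So both homotopies are homotopies of pairs. The second ends with a map of all of $K$ into $\Gamma^\infty$. This proves (A) and (B). ∎

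## 6. Proof of (C)

For smooth principal $G$-bundles $P$ and $Q$, the equivariant maps $P_x\to Q_x$ form a smooth bundle $\mathrm{Iso}(P,Q)\to M$ with fibre $G$. Local trivializations identify the two mapping complexes from $P$ to $Q$ with $\Gamma^\infty(\mathrm{Iso}(P,Q))$ and $\Gamma^0(\mathrm{Iso}(P,Q))$. By (B), the forgetful functor is a weak equivalence on mapping complexes. It remains to show that every continuous principal bundle $P$ is isomorphic to a smooth one.

By Lemma 5, $P\cong h_1^*P$, with $h$ from Proposition 2. By Lemma 3, the pulled-back cocycle is mollifiable. So we may assume that $P$ has sections $e_i$ over an open cover $(U_i)$ whose ratios $e_i^{-1}e_j:U_i\cap U_j\to G$ are mollifiable.

Call a local section *good* if its ratios with all the $e_i$ are mollifiable. An *atlas over* an open set $W$ is a family of good sections whose ratios are smooth and whose open domains have union $W$. It makes $P|W$ a smooth principal bundle. Products and inverses of mollifiable $G$-valued maps are mollifiable, so the mollifiable local sections of this smooth bundle are exactly the good ones.

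Take a well-ordered partition of unity $(\psi_i)$ subordinate to $(U_i)$, and put
$$\tau_i=\sum_{j<i}\psi_j,\qquad V_i=\{\psi_i>0\},\qquad W_i=\{\tau_i>0\}=\bigcup_{j<i}V_j.$$
We construct atlases over the $W_i$ by induction, starting with the empty one.

Suppose an atlas over $W_i$ is given. The set $V_i\cap W_i=\{\psi_i\tau_i\ne0\}$ is smoothly paracompact by Lemma 1. Proposition 4, applied to the restriction of $e_i$ to this set, gives a map $\Phi$. Let $\lambda=\tau_i/(\tau_i+\psi_i)$ on $V_i\cup W_i$, and define
$$e_i'(x)=\begin{cases}\Phi\bigl(e_i(x),\beta(\lambda(x))\bigr)&\text{on }V_i\cap W_i,\\ e_i(x)&\text{on }\{\lambda<\frac13\}.\end{cases}$$
These two open sets cover $V_i$, and the formulas agree on their overlap. So $e_i'$ is a good section over $V_i$. Where $\lambda>\frac23$ it equals $\Phi_1\circ e_i$, which is smooth for the given atlas.

Restrict the given atlas to $\{\lambda>\frac23\}$, an open subset of $W_i$ containing $W_i\setminus V_i$, and add $e_i'$. The result is an atlas over $W_i\cup V_i$.

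This step changes the atlas only at points of $V_i$. Since $(V_i)$ is locally finite, only finitely many steps have any effect near a given point. At a limit ordinal, the eventual domains are therefore open and cover the union of the earlier $V_i$. The induction thus yields an atlas over $M$, which makes $P$ a smooth principal bundle.

Finally, [K2] requires manifolds to have closed diagonal, and $P$ inherits this from $M$ and $G$. Indeed, two distinct points of $P$ differ either in their base points or in their fibre coordinates in some trivialization, and both conditions are open in $P\times P$. This proves (C). ∎

## References

[BBP] D. Berwick-Evans, P. Boavida de Brito, D. Pavlov, *Classifying spaces of infinity-sheaves*, arXiv:1912.10544.

[C] A. Clough, *The homotopy theory of differentiable sheaves*, arXiv:2309.01757.

[CSW] J. D. Christensen, G. Sinnamon, E. Wu, *The D-topology for diffeological spaces*, Pacific J. Math. 272 (2014), 87–110.

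[CW] J. D. Christensen, E. Wu, *Smooth classifying spaces*, arXiv:1709.10517.

[D] J. Dugundji, *An extension of Tietze's theorem*, Pacific J. Math. 1 (1951), 353–367.

[G] H. Glöckner, *Smoothing operators for vector-valued functions and extension operators*, arXiv:2006.00254.

[GJ] P. Goerss, J. F. Jardine, *Simplicial Homotopy Theory*, Birkhäuser, 1999.

[GN] H. Glöckner, K.-H. Neeb, *Infinite-Dimensional Lie Groups*, arXiv:2602.12362.

[H] D. Husemoller, *Fibre Bundles*, 3rd ed., Springer, 1994.

[Kan] D. M. Kan, *On c.s.s. complexes*, Amer. J. Math. 79 (1957), 449–476.

[K1] H. Kihara, *Model category of diffeological spaces*, J. Homotopy Relat. Struct. 14 (2019), 51–90; arXiv:1605.06794.

[K2] H. Kihara, *Smooth homotopy of infinite-dimensional $C^\infty$-manifolds*, Mem. Amer. Math. Soc., no. 1436 (2023). Numbering follows arXiv:2002.03618.

[KM] A. Kriegl, P. W. Michor, *The Convenient Setting of Global Analysis*, Math. Surveys Monogr. 53, Amer. Math. Soc., 1997.

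[KM2] A. Kriegl, P. W. Michor, *Smooth and continuous homotopies into convenient manifolds agree*, preprint, 2002.

[MW] C. Müller, C. Wockel, *Equivalences of smooth and continuous principal bundles with infinite-dimensional structure group*, arXiv:math/0604142.

[P] R. S. Palais, *Homotopy theory of infinite dimensional manifolds*, Topology 5 (1966), 1–16.

[S] N. Steenrod, *The Topology of Fibre Bundles*, Princeton Univ. Press, 1951.

[W] C. Wockel, *A generalization of Steenrod's approximation theorem*, Arch. Math. (Brno) 45 (2009), 95–104.
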